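\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Sa}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Compactly Supported Shearlet Tight Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be any real, compactly supported shearlet with a little smoothness. We show that its cone-adapted continuous system, multiplied by suitable scalar weights and completed by the translates of twelve compactly supported windows, is a Parseval frame for $L^2(\R^2)$. No frequency projection is involved. This strengthens a theorem of Grohs, whose tight frame needs smoothed projections and is not known to be compactly supported. We also prove that for square integrable windows the weights must depend on the scale. The construction can be discretized. For discrete scales and shears, twelve shearlet generators suffice. With a sequence of generators of common compact support and quickly decaying norms we obtain a fully discrete Parseval frame, which approximates cartoon images at the optimal rate up to a logarithmic factor.
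\end{abstract}

\tableofcontents

\section{Introduction}
In this paper we build systems of functions on the plane that meet three requirements at once:
\begin{enumerate}
\item[]{\bf directionality.} Apart from low-pass windows, every element is a scalar multiple of a dilated, sheared and translated generator. No filter is applied to the elements or to the data.
\item[]{\bf tightness.} Parseval's identity holds exactly on all of $L^2(\R^2)$.
\item[]{\bf compact support.} The elements of the tight frame itself are compactly supported. Those of scale $a$ live in parallelograms of width $O(a)$ and length $O(a^{1/2})$.
\end{enumerate}
Our starting point is the paper \cite{Grohs} of Grohs, where tightness is combined with weaker forms of the other two properties.

\noindent{\bf Notation.} We put $\hat f(\xi)=\int f(x)e^{-2\pi\ii x\xi}dx$, $T_tf=f(\cdot-t)$, $f^\nu(x_1,x_2)=f(x_2,x_1)$ and $\br{\xi}=(1+|\xi|^2)^{1/2}$. Indicator functions are denoted by $\chi$. The relation $F\lesssim G$ means $F\le CG$ for all values of the arguments, and $F\asymp G$ means $F\lesssim G\lesssim F$. The \emph{spectrum} of a function of $\xi$ is the support of its inverse Fourier transform.

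\subsection{Shearlets}
For $a>0$, $s\in\R$ and $t\in\R^2$ let
$$
\psi_{ast}(x):=a^{-3/4}\psi\Big(\frac{x_1-t_1+s(x_2-t_2)}{a},\frac{x_2-t_2}{a^{1/2}}\Big),\qquad \psi^\nu_{ast}:=(\psi_{ast})^\nu .
$$
Then $|\hat\psi_{ast}(\xi)|=a^{3/4}|\hat\psi(M_{as}\xi)|$, where $M_{as}\xi:=(a\xi_1,a^{1/2}(\xi_2-s\xi_1))$.

\begin{definition}\label{def}
Let $N>0$. A \emph{shearlet of order $N$} is a real, compactly supported $\psi\in L^2(\R^2)$ with
$$
\int_{\omega_1>0}\frac{|\hat\psi(\omega)|^2}{\omega_1^2}d\omega=1
\quad\text{and}\quad
\int_{\omega_1>0}\Big(\frac{|\omega|^2}{\omega_1}\Big)^N\frac{|\hat\psi(\omega)|^2}{\omega_1^2}d\omega<\infty .
$$
\end{definition}
The first condition is a normalization. Polar coordinates show that the second one holds for all $N<\min(N_0,2M-1)$ if
\begin{equation}\label{eq:suff}
|\hat\psi(\omega)|\lesssim|\omega_1|^M\br{\omega}^{-M-N_0/2}.
\end{equation}

To keep the shear parameter bounded, Kutyniok and Labate \cite{KuLa} project $f$ onto two frequency cones and analyze the two parts with a bandlimited $\psi$ and with $\psi^\nu$. Sharp or smooth frequency cutoffs are also used in \cite{GrohsWF,BDD}. The main theorem of Grohs \cite[Theorem 2.4]{Grohs} admits compactly supported $\psi$. It gives a continuous tight frame
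$$
q_0\ast\psi_{ast},\qquad q_1\ast\psi^\nu_{ast},\qquad T_t\varphi,
$$
in which $q_0,q_1$ are smoothed cone projections. Both $q_i$ and $\varphi$ are defined by square roots in the Fourier domain, and their compact support is left open in \cite[Remark 2.5]{Grohs}. Locality is obtained there from a second, non-tight formula, whose synthesis functions have supports that do not shrink as $a\to0$. Moreover, \cite[Theorem 2.6]{Grohs} shows that tightness is lost if the $q_i$ are simply omitted.

The discrete theory shows the same conflict. The Parseval frames of Guo and Labate \cite{GuoLabate} are bandlimited. The frames of Kittipoom, Kutyniok and Lim \cite{KKL} are compactly supported and optimally sparse \cite{KL11}, but not tight. The closest result known to us is that of Kutyniok and Lim \cite{KL16}. Their dualizable shearlets are filtered, compactly supported systems with one additional infinite index. They form non-tight frames, and a dual frame is obtained by a division in the Fourier domain.

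Our main result, Theorem \ref{thm:main}, removes the projections altogether and makes every element of the tight frame compactly supported. It rests on two observations. First, a scalar weight $w(a,s)$ can balance the overlap of the two cones up to an error of exact order $|\xi|^{-N}$ and of the right sign. Second, such an error is always a sum of twelve squared moduli of functions with compact spectrum. This replaces the univariate factorization of Boas and Kac \cite{BoasKac}, whose failure in two variables is the obstacle named in \cite{Grohs}.

Theorem \ref{thm:nonex} shows that a weight depending on $s$ alone is not enough. Theorems \ref{thm:disc} and \ref{thm:sparse} treat discrete parameters. To our knowledge they give the first Parseval frame of compactly supported shearlets with near-optimal approximation of cartoon images. Like the system in \cite{KL16}, this frame has an additional infinite index.

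\section{The construction}
We look for a weight $w\ge0$ and compactly supported windows $\varphi_i$ such that
\begin{align}\nonumber
\|f\|_2^2={}&\int_{\R^2}\int_{-2}^2\int_0^1\big(|\br{f,\psi_{ast}}|^2+|\br{f,\psi^\nu_{ast}}|^2\big)\,w(a,s)\,a^{-3}da\,ds\,dt\\
&+\sum_{i}\int_{\R^2}|\br{f,T_t\varphi_i}|^2dt\qquad\text{for all }f\in L^2(\R^2).\label{eq:goal}
\end{align}
Put
$$
\Delta_w(\xi):=\int_\R\int_0^1w(a,s)|\hat\psi(M_{as}\xi)|^2a^{-3/2}da\,ds .
$$
By Plancherel's theorem, (\ref{eq:goal}) is equivalent to
\begin{equation}\label{eq:calderon}
1-\Delta_w-\Delta_w^\nu=\sum_i|\hat\varphi_i|^2\quad\text{a.e.}
\end{equation}

\subsection{Ingredients}
We first describe a class of functions that can be written as the right hand side of (\ref{eq:calderon}). Afterwards we choose $w$ so that the left hand side falls into this class.

Let $\E$ be the set of Fourier transforms of real, compactly supported distributions on $\R^2$. It is an algebra over $\R$, closed under dilation and complex conjugation, and its real-valued elements are even. Let $\E^+_\sigma$ consist of the positive $F\in\E$ with $F\asymp\br{\xi}^\sigma$. We fix a real, even Schwartz function $\kappa$ whose inverse Fourier transform is compactly supported and equals $1$ near the origin, and set $\kappa_L:=L^2\kappa(L\,\cdot)$. Then $V\ast\kappa_L$ is a real-valued element of $\E$ whenever $V$ is real, even and of polynomial growth.

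The first two lemmas are related to Dritschel's theorem that strictly positive trigonometric polynomials are sums of squares \cite{Dritschel}, and to results on radial functions in \cite{Rudin,EGR}. Here there is neither periodicity nor radial symmetry, and the number of squares is an absolute constant.

\begin{lemma}\label{lem:six}
Every $F\in\E_0^+$ can be written as $F=\sum_{i=1}^6|F_i|^2$ with $F_i\in\E$.
\end{lemma}
\begin{proof}
We begin with functions close to a constant. Let $\mathcal X$ be the real Banach space of bounded, real-valued elements of $\E$ with spectrum in $[-2,2]^2$, with the supremum norm. Choose real functions $\rho_0\in C_c^\infty((-1,1))$ and $\rho_1\in C_c^\infty((0,3))$ such that $\rho_0$ is even and, with $\rho_{-1}(x):=\rho_1(-x)$, we have $\rho_{-1}+\rho_0+\rho_1=1$ near $[-2,2]$. For $\iota\in\{-1,0,1\}^2$ and $U\in\mathcal X$ let
$$
\Pi_\iota U:=(\rho_{\iota_1}\otimes\rho_{\iota_2})^\land\ast U\in\E .
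$$
These operators are bounded in the supremum norm, $\sum_\iota\Pi_\iota U=U$, and $\overline{\Pi_\iota U}=\Pi_{-\iota}U$. The spectrum of $\Pi_\iota U$ lies in $\iota+[-1,1]^2$. Hence the spectrum of $|\Pi_\iota U|^2$ lies again in $[-2,2]^2$.

Denote the operators $\frac12\Pi_{(0,0)},\Pi_{(1,0)},\Pi_{(0,1)},\Pi_{(1,1)},\Pi_{(1,-1)}$ by $H_1,\dots,H_5$. Then
$$
\sum_{i=1}^5|1+H_iU|^2=5+U+Q(U),\qquad Q(U):=\sum_{i=1}^5|H_iU|^2\in\mathcal X,
$$
and $\|Q(U)-Q(U')\|\le C(\|U\|+\|U'\|)\|U-U'\|$ with an absolute constant $C$. Put $\delta:=1/(8C)$. If $E\in\mathcal X$ and $\|E\|\le\delta$, the map $U\mapsto E-Q(U)$ is a contraction of the ball $\|U\|\le2\delta$ into itself. Its fixed point represents $5+E$ as a sum of five squared moduli of elements of $\E$. Dilations preserve the supremum norm. The same conclusion therefore holds for \emph{every} real-valued $E\in\E$ with $\|E\|_\infty\le\delta$, however large its spectrum.

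Now let $F\in\E_0^+$ and take $c>0$ with $5c<\inf F$. A bounded function with compact spectrum is Lipschitz. So $V:=(F-5c)^{1/2}$ is even, bounded and Lipschitz, and $V\ast\kappa_L\to V$ uniformly as $L\to\infty$. For large $L$ we get $F=(V\ast\kappa_L)^2+c(5+E)$ with a real-valued $E\in\E$ and $\|E\|_\infty\le\delta$.
\end{proof}

\begin{lemma}\label{lem:twelve}
Let $\sigma>0$. The class $\E^+_{-\sigma}$ is nonempty, and every $F\in\E^+_{-2\sigma}$ can be written as $F=\sum_{i=1}^{12}|F_i|^2$ with $F_i\in\E$.
\end{lemma}
\begin{proof}
Fix an integer $K\ge\sigma$. The function $\kappa$ has integral one and all its higher moments vanish. The derivatives of order $K$ of $\br{\xi}^{\pm\sigma}$ are $O(\br{\xi}^{\pm\sigma-K})$. Taylor's formula and the inequality $\br{\xi-\eta}^\alpha\lesssim\br{\xi}^\alpha\br{\eta}^{|\alpha|}$ therefore give
$$
(\br{\cdot}^{\pm\sigma}\ast\kappa_L)(\xi)=\br{\xi}^{\pm\sigma}\big(1+O(L^{-K}\br{\xi}^{-K})\big)
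$$
uniformly in $\xi$ and $L\ge1$. Put $\lambda:=\br{\cdot}^{\sigma}\ast\kappa_L$, $p:=\br{\cdot}^{-\sigma}\ast\kappa_L$, $z:=\lambda p$ and $q:=1-z$. As $L\to\infty$ we have $z\to1$ and $\lambda q\to0$ uniformly. For large $L$ it follows that $p\in\E^+_{-\sigma}$ and that
$$
\Lambda_1:=\lambda^2(3-2z-\lambda^2q^2),\qquad \Lambda_2:=1+2z+\lambda^2z^2
$$
both belong to $\E^+_{2\sigma}$. Moreover,
$$
p^2\Lambda_1+q^2\Lambda_2=z^2(3-2z)+(1-z)^2(1+2z)=1 .
$$
Thus $F=p^2(\Lambda_1F)+q^2(\Lambda_2F)$, and Lemma \ref{lem:six} applies to $\Lambda_1F$ and $\Lambda_2F$.
\end{proof}

For the rest of this subsection $\psi$ is a shearlet of order $N$. By a \emph{weight} we mean a bounded real Borel function on $(0,\infty)\times\R$ that vanishes for $a>1$ and for large $|s|$. On the half-plane $\omega_1>0$ we introduce the probability measure and the functions
$$
d\mu:=\omega_1^{-2}|\hat\psi(\omega)|^2d\omega,\qquad X:=\omega_1^{1/2},\qquad Y:=\omega_2\,\omega_1^{-1/2}.
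$$
Definition \ref{def} says that $\int(X^2+Y^2)^Nd\mu<\infty$. We abbreviate
$$
h:=|\xi_1|^{-1/2},\qquad r:=\xi_2/\xi_1 .
$$
For $\xi_1>0$ the substitution $\omega=M_{as}\xi$ turns $a^{-3/2}da\,ds$ into $\omega_1^{-2}d\omega$. Since $\Delta_w$ is even, we obtain
\begin{equation}\label{eq:avg}
\Delta_w(\xi)=\int w(h^2X^2,\,r-hY)\,d\mu\qquad(\xi_1\neq0).
\end{equation}
For compactly supported $u$, an expression $h^\gamma u(r)$ is read as $0$ if $\xi_1=0$. All $o$-terms in $\xi$ refer to $|\xi|\to\infty$ and are uniform in the direction.

\begin{lemma}\label{lem:exp}
Let $w$ be a weight and $0<a_0\le1$.
\begin{enumerate}
\item[(i)] We have $\Delta_w\in\E$. If $w=0$ for $a>a_0$, then
$$|\Delta_w(\xi)|\le\sup|w|\cdot\mu\{\omega_1\le a_0|\xi|\}.$$
\item[(ii)] If $|w|\lesssim a^{N+1/2}$, then $\Delta_w(\xi)=o(|\xi|^{-N})$.
\item[(iii)] If $w=a^{\gamma/2}u(s)\chi_{\{a\le a_0\}}$ with $0\le\gamma\le2N$ and $u\in C_c^\infty(\R)$, then
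\begin{equation}\label{eq:exp}
\Delta_w(\xi)=\sum_{0\le l\le2N-\gamma}c_{\gamma,l}\,h^{\gamma+l}u^{(l)}(r)+o(|\xi|^{-N}).
\end{equation}
The real constants $c_{\gamma,l}$ do not depend on $u$ or $a_0$. They satisfy $c_{\gamma,0}>0$ and $c_{0,0}=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\hat\psi$ is Lipschitz, and it vanishes for $\omega_1=0$ because $\mu$ is finite. So the integrand defining $\Delta_w$ is $O(a^{1/2}\xi_1^2)$, and $\Delta_w$ is continuous. The spectrum of $|\hat\psi(M_{as}\cdot)|^2$ is the support of the autocorrelation of $\psi_{as0}$, which lies in a fixed ball for all relevant $a,s$. By Fubini's theorem the real, even function $\Delta_w$ has its spectrum in the same ball. The bound in (i) follows from (\ref{eq:avg}).

For (ii) and (iii), let $w$ vanish for $|s|\ge S$, where $S\ge1$. Suppose first that $|r|\ge2S$. Then the sum in (\ref{eq:exp}) is zero. The integrand in (\ref{eq:avg}) vanishes unless $h|Y|\ge|r|/2$, which implies $Y^2\ge|r||\xi_2|/4\ge|\xi|/4$. This set has $\mu$-measure $o(|\xi|^{-N})$, so both claims hold in this region.

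Now let $|r|\le2S$, so that $h^2\asymp|\xi|^{-1}$. In case (ii), dominated convergence gives
$$
h^{-2N}|\Delta_w(\xi)|\lesssim\int X^{2N}\min(1,hX)\,d\mu\to0 .
$$
In case (iii) we have $\Delta_w(\xi)=\int(hX)^\gamma u(r-hY)\chi_{\{h^2X^2\le a_0\}}d\mu$. Dropping the indicator causes an error of at most
$$
C_{a_0}h^{2N}\int_{h^2X^2>a_0}X^{2N}d\mu=o(h^{2N}).
$$
Put $\tau:=2N-\gamma$. Uniformly in $r$ and $y\in\R$,
$$
\Big|u(r-y)-\sum_{l\le\tau}\frac{(-y)^l}{l!}u^{(l)}(r)\Big|\lesssim\min\big(|y|^{\lfloor\tau\rfloor},|y|^{\lfloor\tau\rfloor+1}\big)=|y|^\tau\epsilon(y),
$$
where $0\le\epsilon\le1$ and $\epsilon(y)\to0$ as $y\to0$. With $y=hY$ the remainder contributes $O\big(h^{2N}\int X^\gamma|Y|^\tau\epsilon(hY)d\mu\big)=o(h^{2N})$. This is (\ref{eq:exp}) with $c_{\gamma,l}=\frac1{l!}\int X^\gamma(-Y)^ld\mu$.
\end{proof}

The next lemma is needed only for the discrete systems. It uses the classical reproduction properties of polynomial and exponential B-splines. Suppose that $N$ is an integer. Put $E_n(y):=2^{-ny}\chi_{[0,1)}(y)$ and $E:=E_0\ast\dots\ast E_{2N}$, and define $A$ by $A(4^{-y}):=E(y)/\int E$. Let $B$ be the convolution of $2N+1$ copies of $\chi_{[0,1)}$. Both functions are continuous and nonnegative, with supports $[4^{-2N-1},1]$ and $[0,2N+1]$. For a weight $w$ we set
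$$
\Sa w(a,s):=\sum_{j\ge0}\sum_{k\in\Z}w(4^{-j},2^{-j}k)\,A(4^ja)\,B(2^js-k).
$$

\begin{lemma}\label{lem:samp}
The operator $\Sa$ maps weights to weights. It preserves nonnegativity and the property of vanishing for $a>a_0$, and it does not increase $\sup|w|$. For integer $\gamma$, Lemma \ref{lem:exp}(iii) remains true for $\Delta_{\Sa w}$ in place of $\Delta_w$, with other constants $c_{\gamma,l}$ that have the same properties.
\end{lemma}
\begin{proof}
For integers $0\le n,l\le2N$ we have
\begin{equation}\label{eq:repro}
\sum_{j\in\Z}2^{-jn}A(4^ja)=d_na^{n/2},\qquad\sum_{k\in\Z}(k-y)^lB(y-k)=\beta_l
\end{equation}
with constants satisfying $d_n>0$ and $d_0=\beta_0=1$. Indeed, $2^{ny}E(y)$ is the convolution of $\chi_{[0,1)}$ with a nonnegative function, so the sum of its integer translates is a positive constant. This gives the first identity. The second follows by Poisson summation, because $\hat B$ has zeros of order $2N+1$ at the nonzero integers. The case $n=l=0$ and the supports of $A$ and $B$ give the first two sentences of the lemma.

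Let $w$ be as in Lemma \ref{lem:exp}(iii). If $a\le4^{-2N-1}a_0$, every $j$ with $A(4^ja)\ne0$ satisfies $4^{-j}\le a_0$ and $4^{-j}\asymp a$. We expand $u(2^{-j}k)$ about $s$ and use (\ref{eq:repro}) to get
$$
\Sa w(a,s)=\sum_{l\le2N-\gamma}\frac{\beta_l\,d_{\gamma+l}}{l!}\,a^{(\gamma+l)/2}u^{(l)}(s)+O(a^{N+1/2}).
$$
For the remaining $a\le1$ this holds trivially. Now apply Lemma \ref{lem:exp}(iii) to each summand and Lemma \ref{lem:exp}(ii) to the error. The new leading constant is $d_\gamma c_{\gamma,0}$.
\end{proof}

We can now choose the weight. Fix $b\in(1,2]$ and a smooth even function $u_0\ge0$ that is positive exactly on $(-b,b)$ and satisfies
\begin{equation}\label{eq:pou}
u_0(r)+u_0(1/r)=1\qquad(r\neq0).
\end{equation}
For instance, take $u_0(r)=g(r)/(g(r)+g(1/r))$ with an even bump function $g$ that is positive exactly on $(-b,b)$. Note that $u_0=1$ on $[-1/b,1/b]$.

\begin{lemma}\label{lem:weight}
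Let $\T$ be the identity or, if $N$ is an integer, the operator $\Sa$. There are $a_0\in(0,1]$ and smooth functions $u_n$, $1\le n\le2N$, with compact support in $\{1/b\le|s|<b\}$, such that
\begin{equation}\label{eq:w}
w(a,s):=\Big((1-a^N)u_0(s)+\sum_{1\le n\le2N}a^{n/2}u_n(s)\Big)\chi_{\{a\le a_0\}}
\end{equation}
satisfies $0\le w\le2$ and
$$
R:=1-\Delta_{\T w}-\Delta^\nu_{\T w}\in\E^+_{-N}.
$$
\end{lemma}
\begin{proof}
Let $c_{\gamma,l}$ be the constants that belong to $\T$. Let $\zeta$ be a second smooth solution of (\ref{eq:pou}), with compact support in $(-b,b)$. Define recursively
$$
z_n:=\sum_{l=1}^nc_{n-l,l}\,u_{n-l}^{(l)},\qquad Z_n(r):=z_n(r)+|r|^{-n/2}z_n(1/r),\qquad u_n:=-\frac{\zeta Z_n}{c_{n,0}} .
$$
By induction $z_n$ and $Z_n$ are smooth and supported in $\{1/b\le|r|\le b\}$. So $u_n$ has the asserted support.

We insert (\ref{eq:w}) into (\ref{eq:exp}). The terms of $\Delta_{\T w}+\Delta^\nu_{\T w}$ that are homogeneous of degree $0$ add up to $1$ by (\ref{eq:pou}). Leaving aside the contribution of $-a^Nu_0$, the terms of degree $-n/2$ with $1\le n\le 2N$ are
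$$
|\xi_1|^{-n/2}(z_n-\zeta Z_n)(r)+|\xi_2|^{-n/2}(z_n-\zeta Z_n)(1/r).
$$
Since $|\xi_2|=|r||\xi_1|$ and $|r|^{-n/2}Z_n(1/r)=Z_n(r)$, this equals
$$
|\xi_1|^{-n/2}Z_n(r)\big(1-\zeta(r)-\zeta(1/r)\big)=0 .
$$
Only $-a^Nu_0$ is left. For every fixed $a_0$ we therefore have
\begin{equation}\label{eq:R}
R(\xi)=c_{2N,0}\big(|\xi_1|^{-N}u_0(r)+|\xi_2|^{-N}u_0(1/r)\big)+o(|\xi|^{-N}),
\end{equation}
and the main term is $\asymp|\xi|^{-N}$.

It remains to make $R$ positive everywhere. As $|u_n|\lesssim u_0$, we have $0\le w\le2$ for all small $a_0$. Fix one such value, and use (\ref{eq:R}) to choose $\rho$ with $R>0$ for $|\xi|\ge\rho$. Decreasing $a_0$ decreases $w$ and $\T w$, so $R$ stays positive there. For $|\xi|\le\rho$, Lemma \ref{lem:exp}(i) gives $R\ge1-4\mu\{\omega_1\le a_0\rho\}$, which is positive once $a_0$ is small enough. For this final $a_0$ the function $R\in\E$ is continuous, positive and satisfies (\ref{eq:R}). Hence $R\in\E^+_{-N}$.
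\end{proof}

\subsection{Main Result}
Lemmas \ref{lem:twelve} and \ref{lem:weight} together solve (\ref{eq:calderon}).

\begin{theorem}\label{thm:main}
Let $\psi$ be a shearlet of order $N>0$ and let $1<b\le2$. There exist a weight $0\le w\le2$ of the form (\ref{eq:w}) and twelve real, compactly supported windows $\varphi_1,\dots,\varphi_{12}$ with
\begin{equation}\label{eq:win}
\sum_{i=1}^{12}|\hat\varphi_i(\xi)|^2\asymp\br{\xi}^{-N}
\end{equation}
such that (\ref{eq:goal}) holds. Thus the compactly supported elements
$$
T_t\varphi_i,\qquad w(a,s)^{1/2}\psi_{ast},\qquad w(a,s)^{1/2}\psi^\nu_{ast}
$$
form a continuous Parseval frame. In the weak sense, every $f\in L^2(\R^2)$ satisfies
\begin{align*}
f={}&\int_{\R^2}\int_{-2}^2\int_0^1\big(\br{f,\psi_{ast}}\psi_{ast}+\br{f,\psi^\nu_{ast}}\psi^\nu_{ast}\big)\,w(a,s)\,a^{-3}da\,ds\,dt\\
&+\sum_{i=1}^{12}\int_{\R^2}\br{f,T_t\varphi_i}T_t\varphi_i\,dt .
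\end{align*}
The weight vanishes for $|s|\ge b$, equals $1-a^N$ for $|s|\le1/b$ and $a\le a_0$, and has a positive limit as $a\to0$ for every $|s|<b$.
\end{theorem}
By (\ref{eq:win}) the windows belong to $L^2$ if $N>2$ and to $C^K$ if $N>2K+4$. For $N\le2$ they are distributions, and $t\mapsto\br{f,T_t\varphi_i}$ means the $L^2$ function with Fourier transform $\hat f\,\overline{\hat\varphi_i}$.
\begin{proof}
Take $w$ and $R$ from Lemma \ref{lem:weight}, with $\T$ the identity. By Lemma \ref{lem:twelve} we have $R=\sum_{i=1}^{12}|\hat\varphi_i|^2$ with $\hat\varphi_i\in\E$. This gives (\ref{eq:calderon}) and (\ref{eq:win}). The reproducing formula follows from (\ref{eq:goal}) by polarization, and the last sentence from (\ref{eq:w}).
\end{proof}

\begin{remark}
The hypotheses in \cite{Grohs} are $\psi=\partial_1^M\theta$ with $\theta\in L^2$, $|\hat\psi|\lesssim|\xi_1|^{-L_1}$, $|\hat\theta|\lesssim|\xi_2|^{-L_2}$ and $M<L_2<2M-1/2$. The low-pass multiplier there decays with exponent $N_0=2\min(L_2-M,L_1)<2M-1$. If $\psi$ is compactly supported, then so is $\theta$, and these hypotheses imply (\ref{eq:suff}). Hence Theorem \ref{thm:main} covers all real, compactly supported generators of \cite{Grohs}, with every exponent $N<N_0$. We make no claim about the endpoint $N=N_0$.

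The coefficients $\br{f,\psi_{ast}}$ are the unfiltered shearlet coefficients, whose relation to the wavefront set is studied in \cite{GrohsWF}. If compact support of the window is not required, the single window with $\hat\varphi=R^{1/2}$ suffices.
\end{remark}

One might hope that a partition of unity in $s$, such as $w=u_0(s)$, is already enough. The next theorem rules this out. It is the analogue for weighted systems of \cite[Theorem 2.6]{Grohs}, which concerns constant weights.

\begin{theorem}\label{thm:nonex}
Let $\psi$ be a shearlet of order $N\ge1$. Let $w\ge0$ be a weight that vanishes for $|s|>2$ and satisfies $w(a,s)=u(s)$ for $a\le a_0$, where $a_0>0$. Then (\ref{eq:goal}) fails for every finite or countable family of windows with $\sum_i\|\varphi_i\|_2^2<\infty$.
\end{theorem}
\begin{proof}
Otherwise $R=1-\Delta_w-\Delta_w^\nu$ is integrable by (\ref{eq:calderon}). Hence $R(\tau\xi)=O(\tau^{-2})$ as $\tau\to\infty$, in the sense of distributions on the quadrant $\xi_1,\xi_2>0$. By (\ref{eq:avg}) and $\int X^2d\mu<\infty$ we have, locally uniformly on the quadrant,
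$$
\Delta_w(\tau\xi)=\int u\big(r-(\tau\xi_1)^{-1/2}Y\big)d\mu+o(\tau^{-1}).
$$
We pair this with a test function in the coordinates $(\xi_1,r)$ and move the shift in $r$ onto the test function. The Taylor estimate from the proof of Lemma \ref{lem:exp} then gives, in the sense of distributions,
$$
\Delta_w(\tau\xi)=u(r)+c_{0,1}(\tau\xi_1)^{-1/2}u'(r)+c_{0,2}(\tau\xi_1)^{-1}u''(r)+o(\tau^{-1}),
$$
where $c_{0,2}=\frac12\int Y^2d\mu>0$. The same holds for $\Delta^\nu_w$ with $(\xi_2,1/r)$ in place of $(\xi_1,r)$. Comparing the coefficients of $\tau^0$ and $\tau^{-1}$, we find
$$
u(r)+u(1/r)=1,\qquad u''(r)+r^{-1}u''(1/r)=0\qquad\text{on }(0,\infty).
$$
In particular $u=1$ on $(0,1/2)$, while $u=0$ on $(2,\infty)$. So $v:=u'$ is a nonzero distribution with compact support in $(0,\infty)$. Differentiating the first equation twice gives $u''(1/r)=-r^4v'-2r^3v$, and the second equation becomes
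$$
(1-r^3)v'=2r^2v .
$$
This is a regular linear equation on $(0,1)$ and on $(1,\infty)$, so $v$ is supported in $\{1\}$. Let $n\ge0$ be its order, so that $\br{v,(r-1)^n}\ne0$. Testing the equation with $(r-1)^n$ yields $3(n+1)\br{v,(r-1)^n}=2\br{v,(r-1)^n}$, which is impossible.
\end{proof}

\subsection{Discrete Systems}
We now pass to discrete parameters, using the unitary operators
$$
U_{jk}g(x):=2^{3j/2}g(4^jx_1+2^jkx_2,\,2^jx_2),\qquad j\ge0,\quad|k|\le2^{j+1}.
$$
They correspond to $a=4^{-j}$ and $s=2^{-j}k$, and we write $M^{jk}$ for the matrix $M_{as}$ with these parameters.

\begin{theorem}\label{thm:disc}
Let $M\ge3$ and $K\ge4$ be integers. There are numbers $w_{jk}\in[0,2]$ with the following properties.
\begin{enumerate}
\item[(i)] There are real functions $\varphi_i\in C_c^K$ and $\psi_i=\partial_1^M\theta_i$ with $\theta_i\in C_c^{K+M}$, $1\le i\le12$, such that for all $f\in L^2(\R^2)$
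\begin{align*}
\|f\|_2^2={}&\sum_{i,j,k}w_{jk}\int_{\R^2}\big(|\br{f,U_{jk}T_t\psi_i}|^2+|\br{f,(U_{jk}T_t\psi_i)^\nu}|^2\big)dt\\
&+\sum_i\int_{\R^2}|\br{f,T_t\varphi_i}|^2dt .
\end{align*}
\item[(ii)] There are $C^\infty$ functions $\varphi_{i,n}$ and $\theta_{i,n}$, $1\le i\le12$, $n\in\Z^2$, all supported in one square, with
$$
\|\varphi_{i,n}\|_{C^K}+\|\theta_{i,n}\|_{C^{K+M}}\lesssim\br{n}^{-K},
$$
such that, with $\psi_{i,n}:=\partial_1^M\theta_{i,n}$ and $m\in\Z^2$, the functions
\begin{equation}\label{eq:frame}
T_m\varphi_{i,n},\qquad w_{jk}^{1/2}\,U_{jk}T_m\psi_{i,n},\qquad w_{jk}^{1/2}\,(U_{jk}T_m\psi_{i,n})^\nu
\end{equation}
form a Parseval frame for $L^2(\R^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $D:=2K+M+3$ and $N:=2D$. Choose $\theta$ with $\hat\theta\in\E^+_{-2D-2}$. By (\ref{eq:suff}), after scaling $\theta$ by a constant, $\psi:=\partial_1^{D+1}\theta$ is a shearlet of order $N$. Apply Lemma \ref{lem:weight} with $\T=\Sa$ and set $w_{jk}:=w(4^{-j},2^{-j}k)$. Lemma \ref{lem:twelve} gives $R=\sum_{i=1}^{12}|\hat\varphi_i|^2$ with $\hat\varphi_i\in\E$, and $|\hat\varphi_i|\lesssim\br{\xi}^{-D}$.

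Since $M_{as}M^{jk}=M_{4^{-j}a,\,2^{-j}(k+s)}$, a change of variables in each term of $\Sa w$ shows that
$$
\Delta_{\Sa w}(\xi)=\sum_{j,k}w_{jk}\,G(M^{jk}\xi),\qquad
G(\eta):=\iint A(a)B(s)|\hat\psi(M_{as}\eta)|^2a^{-3/2}da\,ds .
$$
In the last integral $M_{as}$ ranges over a compact set of invertible matrices. Hence $G=\eta_1^{2D+2}G_0$ with $G_0\in\E^+_{-4D-4}$. Write $G_0=\sum_{i=1}^{12}|F_i|^2$ by Lemma \ref{lem:twelve} and define
$$
\hat\theta_i:=(2\pi)^{-M}(\ii\eta_1)^{D+1-M}F_i\in\E .
$$
Then $|\hat\theta_i|\lesssim\br{\eta}^{-D}$ and $G=\sum_i|\hat\psi_i|^2$. The smoothness claimed in (i) follows from the decay of $\hat\varphi_i$ and $\hat\theta_i$. The identity in (i) follows from $\Delta_{\Sa w}+\Delta^\nu_{\Sa w}+R=1$ and
$$
\int|\br{f,U_{jk}T_tg}|^2dt=\int|\hat f(\xi)|^2|\hat g(M^{jk}\xi)|^2d\xi .
$$

For (ii) we expand each function of $t$ in a fixed frame. A similar combination of filters with orthonormal bases is used in \cite{KL16}. Take a real $e\in C_c^\infty((-1,1)^2)$ with $\sum_m(T_me)^2=1$, and let $e_n(x):=\frac12e(x)\exp(\pi\ii nx)$. Fourier series on the squares $m+[-1,1]^2$ show that $(T_me_n)_{m,n\in\Z^2}$ is a Parseval frame. Applying it to $t\mapsto\br{f,T_tg}$, with $g\in C_c$, gives
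$$
\int|\br{f,T_tg}|^2dt=\sum_{m,n}|\br{f,T_m(g\ast e_n)}|^2 .
$$
We use this in (i) for $f$, $U_{jk}^*f$ and $U_{jk}^*f^\nu$. It shows that (\ref{eq:frame}) is a Parseval frame, where $\varphi_{i,n}:=\varphi_i\ast e_n$ and $\theta_{i,n}:=\theta_i\ast e_n$. These functions have a common compact support. Their $C^{K+M}$ norms are at most a constant times
$$
\int\br{\xi}^{K+M-D}|\hat e(\xi-n/2)|\,d\xi\lesssim\br{n}^{-K},
$$
which completes the proof.
\end{proof}

The additional index $n$ does not spoil sparsity. A \emph{cartoon image} is a function $f=f_0+f_1\chi_\Omega$, where $f_0,f_1\in C^2_c(\R^2)$ and $\Omega$ is a bounded domain with $C^2$ boundary. The rate below is the one known for curvelets \cite{CD} and for non-tight compactly supported shearlets \cite{KL11}. It is optimal up to the logarithm \cite{Donoho}, whose power we do not try to lower (compare \cite{KL16}). The proof follows the counting scheme of \cite{KL11}. We give it in full because we need bounds that are uniform in the generator.

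\begin{theorem}\label{thm:sparse}
Let $f$ be a cartoon image, and let $f^{(J)}$ be the sum of the $J$ terms with the largest coefficients in its expansion in the Parseval frame (\ref{eq:frame}). Then
$$
\|f-f^{(J)}\|_2^2\le C_f\,J^{-2}(\log J)^3\qquad(J\ge2).
$$
\end{theorem}
\begin{proof}
Let $\Sigma$ be the square from Theorem \ref{thm:disc}(ii). Let $g=\partial_1^3\vartheta$, where $\vartheta$ is supported in $\Sigma$ and $\|\vartheta\|_{C^4}\le1$. Fix $j$ and put $c_{km}:=\br{f,U_{jk}T_mg}$. We claim that for all $\varepsilon>0$
\begin{equation}\label{eq:count}
|c_{km}|\lesssim2^{-3j/2},\qquad\#\{(k,m):|c_{km}|>\varepsilon\}\lesssim\varepsilon^{-2/3},
\end{equation}
with constants that depend only on $f$ and $\Sigma$.

In the coordinates $y=(4^jx_1+2^jkx_2,2^jx_2)$ we have
$$c_{km}=2^{-3j/2}\int f(x(y))\,\overline{g(y-m)}\,dy,$$
which gives the first bound. Let $P_{km}$ be the parallelogram $\{x:y\in m+\Sigma\}$. It has diameter $O(2^{-j})$, and $O(2^{4j})$ of these parallelograms meet the support of $f$. In particular the second bound is trivial for bounded $j$, and we may assume that $j$ is large.

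\emph{Parallelograms that miss $\partial\Omega$.} Here $c_{km}$ is a coefficient of $F=f_0$ or of $F=f_0+f_1$. The Sobolev inequality on unit squares, applied to $t\mapsto\br{F,U_{jk}T_tg}$, gives
$$
\sum_{k,m}|\br{F,U_{jk}T_mg}|^2\lesssim\int|\hat F(\xi)|^2\sum_k\br{M^{jk}\xi}^4|\hat g(M^{jk}\xi)|^2d\xi .
$$
With $\eta=4^{-j}\xi_1$ we have $M^{jk}\xi=(\eta,2^{-j}\xi_2-k\eta)$. As $|\hat g(\omega)|\lesssim|\omega_1|^3\br{\omega}^{-4}$, the inner sum is at most a constant times
$$
\eta^6\br{\eta}^{-2}\sum_{k\in\Z}\br{2^{-j}\xi_2-k\eta}^{-2}\lesssim\eta^6\br{\eta}^{-2}(1+|\eta|^{-1})\lesssim\eta^4 .
$$
Hence these coefficients satisfy $\sum|c_{km}|^2\lesssim2^{-8j}$. H\"older's inequality gives $\sum|c_{km}|^{2/3}\lesssim(2^{4j})^{2/3}(2^{-8j})^{1/3}=1$, so they obey (\ref{eq:count}).

\emph{Parallelograms that meet $\partial\Omega$.} Cut $\partial\Omega$ into $O(2^j)$ arcs of length at most $2^{-j}$, and assign each $P_{km}$ to an arc that it meets. Fix an arc. Parametrize the boundary by arclength as $x(\cdot)$, with $x(0)$ on the arc, and put
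$$
\tau:=x'(0),\qquad q_k:=1+|2^j\tau_1+k\tau_2|\le2^{j+2}.
$$
Since $\partial\Omega$ is compact and embedded, there is a constant $C_0$ with the following property for large $j$. All boundary points in the twofold concentric dilates of the assigned parallelograms have the form $x(2^{-j}t)$ with $|t|\le C_0$. Let $y(t)$, $|t|\le C_0+1$, be the curve $x(2^{-j}t)$ in the coordinates $y$. Then
$$
|y_1'|=q_k+O(1),\qquad y_2'=O(1),\qquad y_1''=O(1),\qquad y_2''=O(2^{-j}).
$$
Its length is $O(q_k)$, so for each $k$ only $O(q_k)$ indices $m$ are assigned to the arc. We show that they satisfy
\begin{equation}\label{eq:edge}
|c_{km}|\lesssim2^{-3j/2}q_k^{-3}.
\end{equation}
We may assume that $q_k$ exceeds a large constant. Then the curve is a graph $y_2=\Gamma(y_1)$ with
$$
\Gamma'=O(q_k^{-1}),\qquad\Gamma''=\frac{y_2''y_1'-y_2'y_1''}{(y_1')^3}=O(q_k^{-3}).
$$
It crosses the twofold dilate of $m+\Sigma$ from left to right, and there $\Omega$ is one of its two sides. Replace $\Omega$ by the corresponding half-plane $H$ bounded by the tangent at a point in $m+\Sigma$. This changes the integral over $y$ by $O(q_k^{-3})$.

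Let $\alpha=O(q_k^{-1})$ be the slope of the tangent and $L:=\partial_{y_1}+\alpha\partial_{y_2}$. In the coordinates $x$ the vector field $L$ is $(4^{-j}(1-k\alpha),2^{-j}\alpha)$, which has length $O(q_k^{-2})$. So $L^lf_0$ and $L^lf_1$ are $O(q_k^{-2l})$ for $l\le2$. The function $g=(L-\alpha\partial_{y_2})^3\vartheta$ is a combination of the terms $\alpha^{3-l}L^l\partial_{y_2}^{3-l}\vartheta$ with $0\le l\le3$. In each of them we move $\min(l,2)$ factors $L$ onto $f_0+f_1\chi_H$. There are no boundary terms, since $L$ is parallel to $\partial H$. The four terms contribute $O(q_k^{-3})$, $O(q_k^{-4})$, $O(q_k^{-5})$ and $O(q_k^{-4})$, which proves (\ref{eq:edge}).

By (\ref{eq:edge}), $|c_{km}|>\varepsilon$ forces $q_k\le T:=C2^{-j/2}\varepsilon^{-1/3}$. There are $O(T)$ such $k$. This is clear if $|\tau_2|\ge1/4$. Otherwise $q_k\ge2^j/4$ for all $k$, and there are only $O(2^j)$ values of $k$. Summing over the arcs we find $O(2^jT^2)=O(\varepsilon^{-2/3})$ coefficients above $\varepsilon$. This proves (\ref{eq:count}).

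\emph{Summation.} Each $\psi_{i,n}$ equals $C\br{n}^{-4}g$ with some $g$ as above. By (\ref{eq:count}) it has coefficients above $\varepsilon$ on $O(\log(2+1/\varepsilon))$ scales, and $O(\br{n}^{-8/3}\varepsilon^{-2/3})$ of them on each scale. The same holds in the second cone, since $f^\nu$ is a cartoon image too. Each $\varphi_{i,n}$ contributes $O(1)$ nonzero coefficients, of size $O(\br{n}^{-4})$. As $\sum_{n\in\Z^2}\br{n}^{-8/3}<\infty$, the whole frame has $O(\varepsilon^{-2/3}\log(2+1/\varepsilon))$ coefficients above $\varepsilon$. Thus the $J$-th largest coefficient is $O(J^{-3/2}(\log J)^{3/2})$. The synthesis operator of a Parseval frame is a contraction, so summing the squares of the omitted coefficients gives the theorem.
\end{proof}

\section{Concluding Remarks}
The number twelve comes from the proof of Lemma \ref{lem:twelve}. We do not know the smallest possible number of windows, and we have not estimated the size of their supports.

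The frame (\ref{eq:frame}) has countably many generators. Their norms decay at any prescribed polynomial rate, and they are needed only to discretize the translations. We have not decided whether finitely many compactly supported generators can give a Parseval shearlet frame with lattice translations. Such a construction would have to cancel aliasing between different scales and shears, which ours does not do.

\end{document}
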